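\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Characterization of hierarchical models\\ with Markov bases of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov basis of a hierarchical model is a set of moves that connects all contingency tables with the same marginals.
Moves of bounded degree are known to suffice for several special families of models,
and it is a basic problem to determine which families have this property.

We solve this problem for models with interactions of bounded order and a fixed, sufficiently large number of levels.
The Markov degree of such a model is functionally equivalent to the length of the longest cycle in an irreducible piece of the model,
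and so to the largest tree-depth of a piece.
The upper bound adapts the method of Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder,
in which the absence of long circuits is used to replace a dense system of equations by one of bounded tree-depth.

For the converse, we show that cycles with $13$ levels require moves of exponential degree,
and that this behavior can be reproduced along every induced path of every irreducible model.
\end{abstract}

\section{Introduction}

Hierarchical models are the standard models for categorical data in statistics.
Such a model is given by a simplicial complex $\Gamma$,
whose vertices are variables with $q$ possible values, called levels,
and whose faces are the sets of variables that interact.
To test whether a data set fits the model, one samples tables that have the same marginals on the faces as the data.
Diaconis and Sturmfels~\cite{DiaS98} proposed doing so by a random walk,
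each step of which replaces several observations and preserves the marginals.
A set of moves that always makes the walk connected is a \emph{Markov basis},
and Markov bases correspond to binomial generating sets of the toric ideal of the model.
The number of observations that must be replaced at once is the \emph{Markov degree} $\mu_q(\Gamma)$.

Much work has been devoted to finding families of models with bounded Markov degree.
Decomposable models have degree two~\cite{Dob03},
and gluing two models along a common face does not increase the degree~\cite{HosS02,DobS04}.
Develin and Sullivant~\cite{DevS03} began the study of the Markov degree as a graph invariant.
They showed that binary models of cycles have degree four and suggested tree-width as the governing parameter.
Kr\'al', Norine and Pangr\'ac~\cite{KraNP10} extended the bound four to binary models of all $K_4$-minor free graphs,
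and Engstr\"om, Kahle and Sullivant~\cite{EngKS14} proved it for outerplanar graphs in which no two non-binary variables are adjacent.
Following the work of Rauh and Sullivant~\cite{RauS16},
Draisma and Oosterhof~\cite{DraO18} proved that the degree stays bounded
when any number of copies of finitely many graphs are glued along a common subgraph.
In the other direction, the degree is unbounded for complete graphs~\cite{DevS03,KraNP10},
and for the triangle when the number of levels grows~\cite{DiaS98,DelO06}.

These results leave open which families of models have bounded Markov degree when the number of levels is fixed.
As far as we know, the answer was not known even for the family of cycles.
The following example shows that it is sensitive to small changes in the model.
A fan, i.e., a path together with a vertex adjacent to all its vertices, is glued from triangles along edges,
so its Markov degree does not depend on its size.
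Deleting the inner spokes yields a cycle, and adding a single edge yields a wheel.
We will see that either change makes the degree exponential in the number of vertices once $q$ is large enough.

Our starting point is a result on integer programming by
Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder~\cite{BriKKPS24}:
the Graver basis of a matrix has bounded $\ell_1$-norm if and only if its circuits do.
Their proof turns a bound on the length of circuits into a shallow decomposition tree,
uses the tree to replace the matrix by an equivalent one of bounded tree-depth,
and applies the bounds on Graver bases of sparse matrices.
We carry this idea over to Markov bases, with the cycles of the model in the role of circuits,
and we prove that it accounts for all families with bounded degree.

\subsection{Our contribution}

The results are stated here, and the formal definitions are postponed to Section~\ref{sec:prelim}.
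The \emph{order} of a complex is the largest size of a face.
A complex is \emph{irreducible} if its graph cannot be disconnected by removing a face,
and the \emph{pieces} of a complex are its maximal irreducible induced subcomplexes.
We write $c(\Gamma)$ for the length of the longest cycle in the graph of a piece of $\Gamma$.

\subsubsection{Characterization of bounded Markov degree}

Our main result says that the parameters $\mu_q(\Gamma)$ and $c(\Gamma)$ are functionally equivalent.

\begin{theorem}
\label{thm:main}
There exist functions $f_1,f_2:\NN^2\to\NN$ and integers $q_2,q_3,\ldots$ such that
the following holds for every $r\ge 2$ and every complex $\Gamma$ of order at most $r$:
\[\mu_q(\Gamma)\le f_1(c(\Gamma),q)\quad\mbox{for all $q\ge 2$,}\qquad\mbox{and}\qquad
  c(\Gamma)\le f_2(\mu_q(\Gamma),r)\quad\mbox{for all $q\ge q_r$.}\]
\end{theorem}

\begin{corollary}
\label{cor:class}
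The following are equivalent for every family of complexes of order at most $r$, where $r\ge 2$.
\begin{itemize}
\item The Markov degree with $q_r$ levels is bounded.
\item For every $q$, the Markov degree with $q$ levels is bounded.
\item The cycles in the graphs of the pieces have bounded length.
\item The graphs of the pieces have bounded tree-depth.
\end{itemize}
\end{corollary}

No closure property of the family is assumed.
The case $r=2$ covers all graph models.
For instance, a family of $3$-connected graphs has bounded Markov degree with $q\ge q_2$ levels
if and only if its cycles have bounded length.
The corollary also covers Markov random fields on graphs with bounded clique number,
where the faces are the cliques and the pieces are the maximal induced subgraphs with no clique cutset.
Neither hypothesis of the second inequality in Theorem~\ref{thm:main} can be dropped,
since binary cycles have degree four and a simplex has degree two.

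\subsubsection{Lower bounds for cycles and induced paths}

The main work lies in the second inequality. We first settle the case of the cycle $C_L$ of length $L$.

\begin{theorem}
\label{thm:cycle}
For all $q\ge 13$ and $L\ge 5$, it holds that $\mu_q(C_L)\ge 2^{\lfloor (L-5)/9\rfloor}$.
\end{theorem}

Together with Theorem~\ref{thm:main}, this shows that $13$ levels suffice for classes of graphs closed under subgraphs:
for each $q\ge 13$, such a class has bounded Markov degree if and only if it contains only finitely many cycles.
An irreducible model with a long cycle may have no long induced cycle, and chords can destroy the lower bound, as they do in a fan.
We show that an induced path is enough.

\begin{theorem}
\label{thm:path}
For every $r\ge 2$, there exists $q_r$ with the following property.
If $\Gamma$ is an irreducible complex of order at most $r$ whose graph has an induced path with $L\ge 5$ edges,
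then $\mu_q(\Gamma)\ge 2^{\lfloor (L-5)/9\rfloor}$ for all $q\ge q_r$.
\end{theorem}

\subsubsection{Origin of the methods}

The upper bound follows the scheme of~\cite{BriKKPS24},
except that the sparse system is obtained by passing to marginals along the tree rather than by row operations.
Tree-depth has also been used by Onn, Thoma and Vladoiu~\cite{OnnTV22} to bound the Markov complexity of Lawrence liftings.
The proof of Theorem~\ref{thm:cycle} hides a chain of equations $\xi_{i+1}=2\xi_i$ inside a model.
Such chains are a standard source of large integer solutions; see the bidiagonal example in~\cite{BriKKPS24}.

To prove Theorem~\ref{thm:path}, we close the induced path to a cycle
by splitting the value at one end into additive shares and sending them to the other end so that no face sees all of them.
This idea is borrowed from secure message transmission~\cite{DolDWY93}.
The number of shares has to be independent of the length of the path,
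which is ensured by a graph-theoretic lemma proven in Section~\ref{sec:struct}.
The induction used there is modeled on the treewidth reduction of Marx, O'Sullivan and Razgon~\cite{MarOR13}.

\section{Preliminaries}
\label{sec:prelim}

This section contains the definitions and the results from the literature that we need.
We write $\NN$ for the positive integers and $[k]$ for $\{1,\ldots,k\}$.

\subsection{Graphs}

Graphs are finite and simple, and $N(v)$ is the set of neighbors of a vertex $v$.
A graph has \emph{tree-depth} at most $d$ if there is a rooted forest on its vertex set
with at most $d$ vertices on each root-to-leaf path such that every edge of the graph joins a vertex to one of its ancestors.
It is well known that such a graph has no path with $2^d$ vertices.
We use the following two theorems, which come from~\cite{BriJMMSS23} and from~\cite{GalRS82}, respectively;
see also~\cite{AtmLR12} for the latter.

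\begin{theorem}
\label{thm:circum}
The tree-depth of a $2$-connected graph is at most the length of its longest cycle.
\end{theorem}

\begin{theorem}
\label{thm:traceable}
For all $L,t\in\NN$, there exists $n$ such that every graph containing a path with $n$ vertices
contains an induced path with $L$ edges or a (not necessarily induced) subgraph $K_{t,t}$.
\end{theorem}

\subsection{Matrices}

The \emph{primal tree-depth} of a matrix $M$ is the tree-depth of the graph on its columns
in which two columns are adjacent if some row is non-zero in both.
We write $w\sqsubseteq w'$ if $w_iw'_i\ge 0$ and $|w_i|\le |w'_i|$ for all $i$.
The \emph{Graver basis} of $M$ consists of the $\sqsubseteq$-minimal non-zero integer vectors in the kernel of $M$.
Every integer vector $w'$ in the kernel is a sum of elements $w\sqsubseteq w'$ of the Graver basis.
The next bound is due to Kouteck\'y, Levin and Onn~\cite{KouLO18}; see also~\cite[Theorem 9]{BriKKPS24}.

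\begin{theorem}
\label{thm:graver}
There exists a function $g:\NN\to\NN$ such that the following holds.
If $M$ is a matrix with entries in $\{0,\pm1\}$ and primal tree-depth at most $D$,
then $\|w\|_\infty\le g(D)$ for every element $w$ of the Graver basis of $M$.
\end{theorem}

\subsection{Hierarchical models}

A \emph{complex} $\Gamma$ on a finite non-empty set $V$ is a collection of subsets of $V$, called \emph{faces},
that is closed under taking subsets and contains all one-element sets.
Its \emph{graph} $G(\Gamma)$ has vertex set $V$, and its edges are the two-element faces; so every face is a clique.
A graph is regarded as the complex formed by its edges, its vertices and the empty set.
For non-empty $W\subseteq V$, the \emph{induced subcomplex} $\Gamma[W]$ consists of the faces contained in $W$.

The complex $\Gamma$ is \emph{irreducible} if there is no face $S$, empty or not,
such that $G(\Gamma)\setminus S$ has two or more components.
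In that case $G(\Gamma)$ is $2$-connected or has at most two vertices.
We define $c(\Gamma)$ as the largest length of a cycle in the graph of an irreducible induced subcomplex of $\Gamma$,
and we set $c(\Gamma)=2$ if there is no such cycle.

Fix $q\ge 2$. A \emph{row} on a set $W$ is a map from $W$ to $[q]$, and a \emph{table} on $W$ is a finite multiset of rows.
We identify a table with its vector of multiplicities.
The \emph{marginal} $u|_{W'}$ of a table $u$ on $W'\subseteq W$ is obtained by restricting every row to $W'$.
This operation is linear, and we apply it to all integer vectors.
Two tables on $V$ are in the same \emph{fiber} of $\Gamma$ if they have the same marginal on every face.
A \emph{move of degree at most $k$} passes from a table to a table in the same fiber by replacing at most $k$ rows.
The \emph{Markov degree} $\mu_q(\Gamma)$ is the smallest $k\ge 2$ such that every fiber is connected by moves of degree at most $k$.

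A level that does not occur at a vertex in one table does not occur there in any table of its fiber.
Hence, we may use any set of at most $q$ symbols as the levels of a vertex, and $\mu_q(\Gamma)$ is non-decreasing in $q$.
The next two lemmas are standard (compare~\cite{DobS04,DevS03,KraNP10}), and we include their short proofs.

\begin{lemma}
\label{lm:glue}
Let $V=V_1\cup V_2$ and $S=V_1\cap V_2$.
\begin{enumerate}
\item[(a)] Any tables $u_1$ on $V_1$ and $u_2$ on $V_2$ with $u_1|_S=u_2|_S$ are marginals of a common table on $V$.
\item[(b)] Let $u$ be a table on $V$. A replacement of $k$ rows of $u|_{V_1}$ that preserves $u|_S$
           is induced by a replacement of $k$ rows of $u$ that preserves $u|_{V_2}$.
\item[(c)] Two tables on $V$ with the same marginals on $V_1$ and on $V_2$
           are connected by replacements of two rows that preserve both marginals.
\end{enumerate}
\end{lemma}

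\begin{proof}
For (a), match the rows of $u_1$ with the rows of $u_2$ so that matched rows agree on $S$.
For (b), choose $k$ rows of $u$ that restrict to the removed rows,
and apply (a) to the $k$ new rows and the restrictions of the chosen rows to $V_2$.
For (c), the two tables arise from two matchings as in (a),
and these differ by a product of transpositions of rows that agree on $S$.
\end{proof}

\begin{lemma}
\label{lm:minor}
Let $\Gamma$ be a complex, and let $W_1,\ldots,W_t$ be disjoint non-empty sets inducing connected subgraphs of $G(\Gamma)$.
Let $\Gamma'$ be the complex on $[t]$ whose faces are the sets $\{i: F\cap W_i\neq\emptyset\}$ for $F\in\Gamma$.
Then $\mu_q(\Gamma')\le\mu_q(\Gamma)$.
In particular, $\mu_q(\Gamma[W])\le\mu_q(\Gamma)$ for every non-empty set $W$ of vertices.
\end{lemma}

\begin{proof}
Send a row $\rho$ on $[t]$ to the row that equals $\rho(i)$ on each $W_i$ and equals $1$ elsewhere.
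This maps each fiber of $\Gamma'$ injectively into a fiber of $\Gamma$.
The map is onto that fiber,
because the marginals on vertices and edges force every row to be constant on each $W_i$ and equal to $1$ elsewhere.
It also preserves the number of rows in which two tables differ.
\end{proof}

\section{Structural results}
\label{sec:struct}

In this section, we construct the paths along which the shares will be sent.
Let $x$ and $y$ be distinct vertices of a graph $G$.
A \emph{cut} is a set of vertices that contains neither $x$ nor $y$ and meets every $x$--$y$ path.
A family of $x$--$y$ paths is \emph{$r$-evasive} if every clique of size at most $r$
that contains neither $x$ nor $y$ and is not a cut is disjoint from some path of the family.

\begin{lemma}
\label{lm:evasive}
For every $r\ge 0$, there exists $k_r$ such that for every graph and any two distinct vertices $x$ and $y$ of it,
there is an $r$-evasive family of at most $k_r$ paths.
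\end{lemma}

\begin{proof}
We use induction on $r$, starting with $k_0=1$. Let $r\ge 1$.
If the empty set is a cut, then the empty family is $r$-evasive.
If there is no cut of size at most $r$, we take the edge $xy$ if it exists,
and otherwise $r+1$ internally disjoint paths given by Menger's theorem.
We treat the remaining graphs by downward induction on the smallest size $\kappa\in[r]$ of a cut.
So, let $\ell\ge k_{r-1}$ be such that $\ell$ paths suffice whenever there is no cut of size at most $\kappa$,
and set $m=4^\kappa\ell$.

Suppose that the smallest cut of $G$ has size $\kappa$; in particular, $x$ and $y$ are not adjacent.
A \emph{bundle} is a $\kappa$-tuple of $x$--$y$ paths such that the following holds for each $z\in\{x,y\}$ with $|N(z)|=\kappa$:
every path contains exactly one vertex of $N(z)$, and these $\kappa$ vertices are distinct.
An induced $x$--$y$ path contains exactly one neighbor of $x$ and exactly one neighbor of $y$.
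Hence, $\kappa$ internally disjoint induced $x$--$y$ paths, which exist by Menger's theorem, form a bundle.
We prove by induction on the number of vertices of $G$ that
\emph{there are $m$ bundles, not necessarily distinct, whose paths form an $r$-evasive family}.
This shows that $\kappa m$ paths suffice, and so completes the proof.

We first consider the case that $G$ has a cut $S$ of size $\kappa$ different from $N(x)$ and $N(y)$.
Let $C_x$ and $C_y$ be the vertex sets of the components of $G\setminus S$ containing $x$ and $y$.
The cuts $N(x)$ and $N(y)$ are not contained in $S$, so both $C_x$ and $C_y$ have at least two vertices.
Let $G_1$ be obtained from $G[C_x\cup S]$ by adding $y$ and joining it to all vertices of $S$,
and define $G_2$ symmetrically from $G[C_y\cup S]$.
Both graphs have fewer vertices than $G$.
Every $x$--$y$ path of $G$ starts with a segment in $C_x$ followed by a vertex of $S$,
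so every cut of $G_1$ is a cut of $G$. The same holds for $G_2$.
It follows that the smallest cuts of $G_1$ and $G_2$ have size $\kappa$, and induction gives $m$ bundles in each of them.

In a bundle of $G_1$, each path meets $S$ only in its last inner vertex, and each vertex of $S$ is used once.
The symmetric statement holds in $G_2$.
For each $j\in[m]$, we concatenate the paths of the $j$-th bundle of $G_1$ with the paths of the $j$-th bundle of $G_2$
at the vertices of $S$.
The result is a bundle of $G$, since $x$ has no neighbor in $C_y$ and $y$ has no neighbor in $C_x$.
Let $K$ be a clique of $G$ of size at most $r$ that avoids $x$ and $y$ and is not a cut.
It cannot meet both $C_x$ and $C_y$, and we may assume that it avoids $C_y$.
The clique $K\cap(C_x\cup S)$ is not a cut of $G_1$, so it is avoided by one of the paths in $G_1$.
The extension of this path continues inside $C_y$, and therefore avoids $K$.

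We now consider the case that every cut of size $\kappa$ is $N(x)$ or $N(y)$.
Set $X=N(x)$ if $|N(x)|=\kappa$ and $X=\emptyset$ otherwise, and define $Y$ from $y$ in the same way.
We first find an $r$-evasive family of at most $m$ induced paths.
There are at most $4^\kappa$ sets $J\subseteq X\cup Y$,
so it suffices to find, for each $J$, at most $\ell$ paths that take care of the cliques $K$ with $K\cap(X\cup Y)=J$.
If there is a vertex $v\in (X\cap Y)\setminus J$, we take the path $xvy$.
Otherwise, let $G_J$ be obtained from $G\setminus J$ by contracting $X\setminus J$ into $x$ and $Y\setminus J$ into $y$.
If $K$ is not a cut of $G$, then $K\setminus J$ is a clique of $G_J$ that is not a cut.
\begin{itemize}
\item If $J\neq\emptyset$, then $|K\setminus J|\le r-1$, and we take an $(r-1)$-evasive family of at most $k_{r-1}$ paths in $G_J$.
\item If $J=\emptyset$, then every cut of $G_J$ is a cut of $G$ disjoint from $X\cup Y$, and so has more than $\kappa$ vertices.
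      We take an $r$-evasive family of at most $\ell$ paths in $G_J$.
\end{itemize}
The vertices of each of these paths, together with $(X\cup Y)\setminus J$, contain an induced $x$--$y$ path of $G$.
These induced paths have the required property.

It remains to show that every induced $x$--$y$ path $R$ belongs to a bundle.
If one of $X$ and $Y$ is empty, say $Y$, take $\kappa$ internally disjoint induced paths
and substitute $R$ for the one that uses the same vertex of $X$.
Suppose that both $X$ and $Y$ are non-empty.
The only induced $x$--$y$ path through a vertex $v\in X\cap Y$ is $xvy$,
and it occurs among any $\kappa$ internally disjoint induced paths.
So, we may assume that $R$ contains a vertex $a\in X\setminus Y$ and a vertex $b\in Y\setminus X$.
Let $H$ be the bipartite graph with parts $X\setminus Y$ and $Y\setminus X$
in which two vertices are adjacent if some induced $x$--$y$ path contains both.
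If $H\setminus\{a,b\}$ has a perfect matching,
then the paths corresponding to its edges, the paths $xvy$ for $v\in X\cap Y$, and $R$ form a bundle.

Otherwise, Hall's theorem gives a non-empty set $U\subseteq X\setminus(Y\cup\{a\})$
whose set $U'$ of neighbors in $H$ satisfies $|U'|\le|U|$.
The set $(X\setminus U)\cup U'$ meets every induced $x$--$y$ path, so it is a cut of size at most $\kappa$.
It differs from $X$ because it avoids $U$, and it differs from $Y$ because it contains $a$.
This contradicts the assumption of the case.
\end{proof}

\section{Models with short cycles}
\label{sec:upper}

This section is devoted to the first inequality in Theorem~\ref{thm:main}.
The equations defining a fiber are dense, and we use a shallow tree to replace them by a sparse system.

\begin{lemma}
\label{lm:depth}
If $G(\Gamma)$ has tree-depth at most $d$, then $\mu_q(\Gamma)\le q^d g(2q^d)$,
where $g$ is the function from Theorem~\ref{thm:graver}.
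\end{lemma}

\begin{proof}
Take a rooted forest witnessing the tree-depth, and add a new node $o$ as the parent of all its roots.
Let $p(v)$ be the parent of a node $v\neq o$.
Let $B_v$ consist of $v$ and its ancestors, with $o$ left out; so $B_o=\emptyset$ and $|B_v|\le d$.
Every face $F$ is a clique, and hence it is contained in $B_v$ for some node $v=v_F$.
A \emph{system} is a family $z=(z_v)$, where $z_v$ is an integer vector indexed by the rows on $B_v$,
such that $z_v|_{B_{p(v)}}=z_{p(v)}$ for all $v\neq o$.
The marginals of a table on the sets $B_v$ form a non-negative system.

We claim that \emph{every non-negative system comes from a table,
and any two tables with the same system are connected by replacements of two rows that preserve the system}.
Let $v$ be a leaf, and apply Lemma~\ref{lm:glue} with $V_1=V\setminus\{v\}$, $V_2=B_v$ and $S=B_{p(v)}$.
The first assertion follows by induction on $|V|$ from part (a).
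For the second, induction connects the two marginals on $V_1$ while preserving the marginal on $S$.
We lift these replacements by part (b) and finish by part (c).

Let $M$ be the matrix whose columns correspond to the entries of $z$
and whose rows compute the entries of $z_v|_{B_{p(v)}}-z_{p(v)}$ for all $v\neq o$ and of $z_{v_F}|_F$ for all faces $F$.
Its entries are $0$ and $\pm1$, and each of its rows involves only one node and possibly its parent.
Replacing each node $v$ of the tree by a path formed by the $q^{|B_v|}$ columns of $z_v$ shows that
the primal tree-depth of $M$ is at most $1+q+\cdots+q^d\le 2q^d$. Set $K=g(2q^d)$.

The systems of two tables in the same fiber differ by a vector in the kernel of $M$.
Decomposing this vector into elements of the Graver basis, we connect the two systems through non-negative systems
by steps $w$ with $Mw=0$ and $\|w\|_\infty\le K$.
By the claim, it suffices to show that if $z$ and $z+w$ are non-negative,
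then they come from two tables that differ in at most $q^dK$ rows.

Let $w^-=\max(-w,0)$, and note that $w^-\le z$.
Going from the leaves to the root, define $y_v$ as the entrywise maximum of $w^-_v$
and the vectors $y_{v'}|_{B_v}$ for all children $v'$ of $v$.
By induction, $y_v\le z_v$ and $\|y_v\|_\infty\le q^{d-|B_v|}K$.
Going from the root to the leaves, we next construct a system $s$ with $y_v\le s_v\le z_v$ for all $v$, starting with $s_o=y_o$.
If $s_v$ has been chosen and $v'$ is a child of $v$, then
\[y_{v'}|_{B_v}\le y_v\le s_v\le z_v=z_{v'}|_{B_v}.\]
Hence, we can increase the entries of $y_{v'}$, without exceeding those of $z_{v'}$, until its marginal on $B_v$ equals $s_v$.
The resulting vector is $s_{v'}$.

The systems $z-s$, $s$ and $s+w$ are non-negative, so they come from tables $u_0$, $u_1$ and $u_2$.
The tables $u_0+u_1$ and $u_0+u_2$ have the systems $z$ and $z+w$.
Since the empty set is a face, $w_o=0$, and both $u_1$ and $u_2$ have $s_o\le q^dK$ rows.
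\end{proof}

\begin{lemma}
\label{lm:upper}
If $c(\Gamma)\le c$, then $\mu_q(\Gamma)\le q^cg(2q^c)$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices.
If $\Gamma$ is irreducible, then $G(\Gamma)$ has tree-depth at most $c$ by Theorem~\ref{thm:circum}, and Lemma~\ref{lm:depth} applies.
Otherwise, there are proper subsets $V_1$ and $V_2$ covering the vertex set such that
$S=V_1\cap V_2$ is a face and every face is contained in $V_1$ or in $V_2$.
The bound holds for $\Gamma[V_1]$ and $\Gamma[V_2]$ by induction, and moves in these complexes preserve the marginal on $S$.
Given two tables in a fiber of $\Gamma$, we use Lemma~\ref{lm:glue}(b) to make their marginals equal, first on $V_1$ and then on $V_2$.
Lemma~\ref{lm:glue}(c) then connects them by moves of degree two.
\end{proof}

\section{Models with long cycles}
\label{sec:lower}

In this section, we prove the lower bounds, treating in turn cycles, induced paths and complete bipartite subgraphs.

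It helps to view a table of the cycle $C_L$ as a description of balls that move between urns.
A \emph{trajectory} is a sequence $(a_0,\ldots,a_L)$ of urns with $a_L=a_0$.
A \emph{schedule} prescribes a non-negative integer $m_t(a,b)$ for every $t\in[L]$ and all urns $a$ and $b$.
A \emph{run} of the schedule is a multiset of trajectories in which, for all $t$, $a$ and $b$,
exactly $m_t(a,b)$ trajectories have $a_{t-1}=a$ and $a_t=b$.
If the urns are taken as the levels, then the runs of a schedule are precisely the tables in one fiber of $C_L$.

\begin{lemma}
\label{lm:urns}
Let $n\ge 0$ and $L\ge 9n+5$.
There exist a schedule with $13$ urns, in which only four urns $S_\gamma$, $\gamma\in\ZZ_4$, are occupied at time $0$,
and two sets $\mathcal A$ and $\mathcal B$ of trajectories with the following properties.
\begin{enumerate}
\item[(a)] The schedule has a run $R_0$ with no trajectory from $\mathcal A$ and a run $R_1$ with exactly one.
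\item[(b)] If all numbers in the schedule are multiplied by $N\in\NN$,
           then every run contains exactly $2^n$ times as many trajectories from $\mathcal B$ as from $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The urns are four \emph{sources} $S_\gamma$, four \emph{sinks} $T_\gamma$, and five \emph{working urns} $A$, $B$, $A'$, $B'$ and $D$.
We describe the schedule already multiplied by $N$.
In each step, the balls that are not mentioned stay where they are.
At time $0$, each source holds as many balls as will be drawn from it, and the other urns are empty.
A ball that starts in $S_\gamma$ has \emph{color} $\gamma$.
Before the last step, no ball enters a source and no ball leaves a sink.
The last step moves the content of each sink $T_\gamma$ to $S_\gamma$.
Since every ball returns to its initial urn, \emph{in every run, $S_\gamma$ and $T_\gamma$ contain only balls of color $\gamma$}.

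We write the content of an urn as a formal sum of colors.
For distinct colors $\alpha$ and $\beta$ and integers $0\le\xi\le h$, the \emph{state} $(h,\xi,\alpha,\beta)$ is the situation in which
\[A=\xi\alpha+(h-\xi)\beta,\qquad B=(h-\xi)\alpha+\xi\beta,\]
and the other working urns are empty.
The first step moves $N$ balls from each of $S_0$ and $S_1$ to $D$, and the second moves $N$ balls from $D$ to each of $A$ and $B$.
This produces the state $(N,\xi,0,1)$ for some $\xi$, and every $\xi\in\{0,\ldots,N\}$ can occur.

We continue with $n$ rounds.
Consider a round that starts in a state $(h,\xi,\alpha,\beta)$, and let $\gamma=\alpha+2$ and $\delta=\beta+2$ be the other two colors.
The round consists of the following nine steps, which do not depend on $\xi$.
\begin{enumerate}
\item Move $h$ balls from $S_\gamma$ to each of $A$ and $B$.
\item Move $h$ balls from $A$ to $A'$ and $h$ balls from $B$ to $B'$.
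\item Move $h$ balls from $S_\delta$ to each of $A'$ and $B'$.
\item Move $h$ balls from each of $A'$ and $B'$ to $D$.
\item Move $h$ balls from $D$ to each of $T_\alpha$ and $T_\delta$.
\item Move $h$ balls from $S_\delta$ to each of $A$ and $B$.
\item Move $h$ balls from each of $A$ and $B$ to $D$.
\item Move $h$ balls from $D$ to each of $T_\beta$ and $T_\delta$.
\item Move all $h$ balls from $B'$ to $A$ and all $h$ balls from $A'$ to $B$.
\end{enumerate}
The colors of all transferred balls are forced.
Indeed, the working urns start with exactly $h$ balls of color $\alpha$ and $h$ balls of color $\beta$, and they receive no others of these colors.
Step 5 requires that all balls of color $\alpha$ were moved in steps 2 and 4.
Step 8 requires that no ball of color $\beta$ was moved in step 2 and that all of them were moved in step 7.
Hence, after step 2,
\begin{align*}
A&=\xi\gamma+(h-\xi)\beta, & A'&=(h-\xi)\gamma+\xi\alpha,\\
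B&=(h-\xi)\gamma+\xi\beta, & B'&=\xi\gamma+(h-\xi)\alpha.
\end{align*}
No ball of color $\gamma$ can enter $D$, since $D$ is emptied into sinks of other colors.
So, steps 3--8 replace every ball of color $\alpha$ or $\beta$ in these four urns by a ball of color $\delta$.
Step 9 then produces the state $(2h,2\xi,\gamma,\delta)$.
Conversely, the transfers just described can be carried out for every $\xi$, and they send only balls of the right color to each sink.

After $n$ rounds, we reach a state $(2^nN,2^n\xi,\alpha,\beta)$, where $\xi$ is the initial value and the colors depend only on $n$.
We move all balls from $A$ and $B$ to $D$, and then $2^nN$ balls from $D$ to each of $T_\alpha$ and $T_\beta$.
After $L-9n-5$ idle steps, we perform the last step.
Every initial value of $\xi$ thus extends to a run.
Let $\mathcal A$ consist of the trajectories of color $0$ that are in $A$ at time $2$,
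and let $\mathcal B$ consist of the trajectories of color $\alpha$ that are in $A$ at time $9n+2$.
Every run contains $\xi$ trajectories from $\mathcal A$ and $2^n\xi$ trajectories from $\mathcal B$.
This proves (b), and (a) follows by taking $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Apply Lemma~\ref{lm:urns} with $n=\lfloor (L-5)/9\rfloor$.
Any sequence of moves from $R_0$ to $R_1$ contains a move that changes the number of trajectories from $\mathcal A$.
This move changes the number of trajectories from $\mathcal B$ by at least $2^n$, and so it replaces at least $2^n$ rows.
\end{proof}

We next combine the schedule with the paths from Section~\ref{sec:struct}.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Set $q_r=13\cdot 4^{k_r}$, where $k_r$ is from Lemma~\ref{lm:evasive}.
Let $P=p_0\cdots p_L$ be the induced path, and let $x=p_0$ and $y=p_L$.
Let $Q_1,\ldots,Q_k$, $k\le k_r$, be an $r$-evasive family of $x$--$y$ paths in $G(\Gamma)$.
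These paths may intersect each other and $P$.
Since $\Gamma$ is irreducible, no face is a cut.
Hence, \emph{every face containing neither $x$ nor $y$ is disjoint from some path $Q_j$}.
In particular, $k\ge 1$. Set $N=4^{k-1}$, and apply Lemma~\ref{lm:urns} with $n=\lfloor (L-5)/9\rfloor$.

Consider a trajectory $a=(a_0,\ldots,a_L)$ with $a_0=S_\gamma$ and a vector $s\in\ZZ_4^k$ with $s_1+\cdots+s_k=\gamma$.
We call $s_j$ the $j$-th \emph{share}.
Define a row $\rho(a,s)$ as follows.
Its value at a vertex $v$ records the urn $a_t$ if $v=p_t$, and it records the share $s_j$ for every $j$ such that $v$ lies on $Q_j$.
Each vertex has at most $q_r$ possible values.
For a run $R$, let $\widehat R$ be the table obtained by replacing every trajectory $a$ of $R$
with the rows $\rho(a,s)$ for all $N$ choices of $s$.

We show that the marginal of $\widehat R$ on a face $F$ depends only on the schedule.
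Since $F$ is a clique and $P$ is induced, $F$ meets $P$ in a subset of $\{p_{t-1},p_t\}$ for some $t\in[L]$.
\begin{itemize}
\item If $x\in F$, then $t=1$. The restriction of $\rho(a,s)$ to $F$ is determined by $a_0$, $a_1$ and $s$,
      and the range of $s$ is determined by $a_0$. So, the marginal is determined by $m_1$.
\item If $y\in F$, the same argument applies with $m_L$, since $a_L=a_0$.
\item Otherwise, $F$ is disjoint from some $Q_j$.
      The restriction of $\rho(a,s)$ to $F$ is determined by $a_{t-1}$, $a_t$ and the shares other than $s_j$.
      Whatever the color of $a$ is, these shares take each value in $\ZZ_4^{k-1}$ exactly once.
      So, the marginal is determined by $m_t$.
\end{itemize}
It follows that $\widehat R_0$ and $\widehat R_1$ are in the same fiber of $\Gamma$.

Let $u$ be any table in this fiber, and consider one of its rows.
The marginals on the edges of $Q_j$ imply that all vertices of $Q_j$ record the same $j$-th share.
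Hence, $x$ and $y$ record the same vector $s$.
The marginals on $\{x\}$ and $\{y\}$ imply that both vertices record the urn $S_{s_1+\cdots+s_k}$.
The urns recorded along $P$ therefore form a trajectory.
By the marginals on the edges of $P$, the trajectories of all rows of $u$ form a run of the schedule multiplied by $N$.

The number of rows with a trajectory in $\mathcal A$ is $0$ in $\widehat R_0$ and $N$ in $\widehat R_1$.
So, every sequence of moves connecting these tables contains a move that changes this number.
By Lemma~\ref{lm:urns}(b), this move changes the number of rows with a trajectory in $\mathcal B$ by at least $2^n$.
We conclude that $\mu_q(\Gamma)\ge 2^n$ for all $q\ge q_r$.
\end{proof}

It remains to deal with dense models, which may have no long induced path.
The next lemma uses a variant of the classical long moves in $m\times m\times 2$ tables~\cite{DiaS98};
for $r=2$, it follows from the bounds for complete graphs in~\cite{DevS03,KraNP10}.

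\begin{lemma}
\label{lm:dense}
For all $r,m\ge 2$, there exists $t$ such that $\mu_2(\Gamma)\ge 2m$
for every complex $\Gamma$ of order at most $r$ whose graph contains $K_{t,t}$ as a subgraph.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:minor} with the sets $W_i$ being the edges of a perfect matching of $K_{t,t}$.
We obtain a complex of order at most $r$ on $t$ vertices in which every pair is a face.
If $t$ is large enough, Ramsey's theorem gives $2m+r-1$ vertices such that, for each $j\le r$,
either all or none of their $j$-element subsets are faces.
Using Lemma~\ref{lm:minor} again, we may assume that, for some $s$ with $2\le s\le r$,
the complex $\Gamma$ has $2m+s-1$ vertices and its faces are exactly the sets of size at most $s$.

Let $C$ be a cycle through $2m$ of the vertices, and let $W$ be the set of the other $s-1$ vertices.
Let $I_1$ and $I_2$ be the two classes of the bipartition of $C$,
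and label the edges $e$ of $C$ alternately by $\sigma(e)=0$ and $\sigma(e)=1$.
For an edge $e$ of $C$ and $\varepsilon\in\{0,1\}^W$, let $\rho(e,\varepsilon)$ be the row
equal to $\varepsilon$ on $W$, to $1$ on the ends of $e$, and to $0$ elsewhere.
Its \emph{parity} is that of $\sigma(e)+\sum_{w\in W}\varepsilon_w$.
Let $u_0$ and $u_1$ be the tables formed by the even rows and by the odd rows, respectively.

These tables have the same marginal on every face $F$.
If $F$ avoids a vertex $w\in W$, then changing $\varepsilon_w$ matches even and odd rows with the same restriction to $F$.
Otherwise, $F$ contains at most one vertex of $C$, so it avoids one of the two classes, say $I_2$.
In this case, we match the rows by replacing $e$ with the other edge of $C$ at its end in $I_1$.

Let $u$ be any table in the fiber of $u_0$.
By the marginals on pairs, every row of $u$ has at most one entry $1$ in each of $I_1$ and $I_2$.
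By the marginals on vertices, it has exactly one in each.
Using pairs again, these two vertices form an edge of $C$. So, $u$ consists of rows $\rho(e,\varepsilon)$.
Now consider the vector $u-u_0$, whose marginals on faces vanish.
The faces $e\cup(W\setminus\{w\})$ show that its entry at $\rho(e,\varepsilon)$ changes sign when $\varepsilon_w$ is changed.
The faces $W\cup\{v\}$, where $v$ is a vertex of $C$, show that it changes sign when $e$ is replaced by an adjacent edge.
Hence, $u-u_0$ is an integer multiple of $u_1-u_0$, and the fiber consists of $u_0$ and $u_1$ only.
These tables have no common row, and each has $2^{s-1}m\ge 2m$ rows.
\end{proof}

All ingredients of the characterization are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Lemma~\ref{lm:upper}.
For the second, let $q_r$ be as in Theorem~\ref{thm:path}, let $q\ge q_r$, and set $\mu=\mu_q(\Gamma)$.
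Let $\Gamma'$ be any irreducible induced subcomplex of $\Gamma$.
By Lemma~\ref{lm:minor}, we have $\mu_2(\Gamma')\le\mu_q(\Gamma')\le\mu$.
Since $2^\mu>\mu$, Theorem~\ref{thm:path} implies that $G(\Gamma')$ has no induced path with $9\mu+5$ edges.
Lemma~\ref{lm:dense} applied with $m=\mu$ implies that it has no subgraph $K_{t,t}$, where $t$ depends only on $r$ and $\mu$.
By Theorem~\ref{thm:traceable}, the paths of $G(\Gamma')$, and so its cycles, have length bounded by a function of $\mu$ and $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The first three statements are equivalent by Theorem~\ref{thm:main}.
The third implies the fourth by Theorem~\ref{thm:circum},
and the fourth implies the third because graphs of bounded tree-depth have no long paths.
\end{proof}

\section{Concluding remarks}

We finish with the cases that our characterization does not cover.

The thresholds $q_r$ produced by the proof are very large.
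For $q<q_r$, the condition in Theorem~\ref{thm:main} is still sufficient for bounded Markov degree,
but it is not necessary when $q=2$, and we do not know at which point it becomes necessary.
Even for cycles, Theorem~\ref{thm:cycle} and the result of Develin and Sullivant~\cite{DevS03} leave a gap.

\begin{problem}
For which $q\in\{3,\ldots,12\}$ is $\mu_q(C_L)$ bounded independently of $L$?
\end{problem}

The dependence of $q_r$ on $r$ comes only from the number of shares, since the ends of the induced path store all of them.

\begin{problem}
Does Theorem~\ref{thm:main} hold with a threshold $q_r$ that is independent of $r$?
\end{problem}

Finally, we have assumed that the order of the complexes is bounded.
Vertices that lie in the same maximal faces behave like a single variable with many levels.
A characterization for complexes of unbounded order would therefore have to include models in which some numbers of levels grow,
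such as those studied by Ho\c{s}ten and Sullivant~\cite{HosS07}.

\begin{thebibliography}{99}
\bibitem{AtmLR12} A.~Atminas, V.~V.~Lozin, I.~Razgon: Linear time algorithm for computing a small biclique in graphs without long induced paths, SWAT 2012, LNCS 7357, 142--152.
\bibitem{BriJMMSS23} M.~Bria\'nski, G.~Joret, K.~Majewski, P.~Micek, M.~T.~Seweryn, R.~Sharma: Treedepth vs circumference, Combinatorica 43 (2023), 659--664.
\bibitem{BriKKPS24} M.~Bria\'nski, M.~Kouteck\'y, D.~Kr\'al', K.~Pek\'arkov\'a, F.~Schr\"oder: Characterization of matrices with bounded Graver bases and depth parameters and applications to integer programming, Math. Program. 208 (2024), 497--531.
\bibitem{DelO06} J.~A.~De Loera, S.~Onn: Markov bases of three-way tables are arbitrarily complicated, J. Symbolic Comput. 41 (2006), 173--181.
\bibitem{DevS03} M.~Develin, S.~Sullivant: Markov bases of binary graph models, Ann. Comb. 7 (2003), 441--466.
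\bibitem{DiaS98} P.~Diaconis, B.~Sturmfels: Algebraic algorithms for sampling from conditional distributions, Ann. Statist. 26 (1998), 363--397.
\bibitem{Dob03} A.~Dobra: Markov bases for decomposable graphical models, Bernoulli 9 (2003), 1093--1108.
\bibitem{DobS04} A.~Dobra, S.~Sullivant: A divide-and-conquer algorithm for generating Markov bases of multi-way tables, Comput. Statist. 19 (2004), 347--366.
\bibitem{DolDWY93} D.~Dolev, C.~Dwork, O.~Waarts, M.~Yung: Perfectly secure message transmission, J. ACM 40 (1993), 17--47.
\bibitem{DraO18} J.~Draisma, F.~M.~Oosterhof: Markov random fields and iterated toric fibre products, Adv. in Appl. Math. 97 (2018), 64--79.
\bibitem{EngKS14} A.~Engstr\"om, T.~Kahle, S.~Sullivant: Multigraded commutative algebra of graph decompositions, J. Algebraic Combin. 39 (2014), 335--372.
\bibitem{GalRS82} F.~Galvin, I.~Rival, B.~Sands: A Ramsey-type theorem for traceable graphs, J. Combin. Theory Ser. B 33 (1982), 7--16.
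\bibitem{HosS02} S.~Ho\c{s}ten, S.~Sullivant: Gr\"obner bases and polyhedral geometry of reducible and cyclic models, J. Combin. Theory Ser. A 100 (2002), 277--301.
\bibitem{HosS07} S.~Ho\c{s}ten, S.~Sullivant: A finiteness theorem for Markov bases of hierarchical models, J. Combin. Theory Ser. A 114 (2007), 311--321.
\bibitem{KouLO18} M.~Kouteck\'y, A.~Levin, S.~Onn: A parameterized strongly polynomial algorithm for block structured integer programs, ICALP 2018, LIPIcs 107, 85:1--85:14.
\bibitem{KraNP10} D.~Kr\'al', S.~Norine, O.~Pangr\'ac: Markov bases of binary graph models of $K_4$-minor free graphs, J. Combin. Theory Ser. A 117 (2010), 759--765.
\bibitem{MarOR13} D.~Marx, B.~O'Sullivan, I.~Razgon: Finding small separators in linear time via treewidth reduction, ACM Trans. Algorithms 9 (2013), article 30.
\bibitem{OnnTV22} S.~Onn, A.~Thoma, M.~Vladoiu: Asymptotic behavior of Markov complexity of matrices, arXiv:2210.01686.
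\bibitem{RauS16} J.~Rauh, S.~Sullivant: Lifting Markov bases and higher codimension toric fiber products, J. Symbolic Comput. 74 (2016), 276--307.
\end{thebibliography}

\end{document}
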